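\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\ord}{\operatorname{ord}}

\title{Identifiability of Multistage Carcinogenesis Models\\ with Any Number of Stages and Pathways}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines what age-specific incidence reveals about a multistage model of carcinogenesis. For a single pathway with any number of clonal expansion stages, we prove that the hazard function generically determines all rates, apart from one scaling of the last stage. This settles the conjecture of Brouwer, Meza and Eisenberg, who treated up to four such stages. For an arbitrary acyclic network of pathways, we prove that exactly one parameter is lost for each terminal cell type. This shows that the bounds of Little, Heidenreich and Li for models with genomic instability are sharp, which had been supported only by numerical examples. When the network has no triangle, identification is global, and the hazard also determines the network among triangle-free networks with no more cell types. Explicit examples show that neither genericity nor the triangle condition can be dropped. As a consequence, a Poisson pseudo-likelihood estimator of the identifiable parameters is consistent and asymptotically normal.
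\end{abstract}

\section{Introduction}

Age-specific cancer incidence is a main source of quantitative information on the steps by which a normal cell becomes malignant. Multistage models convert incidence curves into rates of mutation, division and death of premalignant cells, and the fitted rates are used to compare biological hypotheses and to assess risks. Only the last step of the process is observed, however. Before a fitted rate can be interpreted, one must know whether the hazard function determines it at all.

Many such models are in use. \citet{AD} considered a sequence of mutations. \citet{MV} and \citet{MK} introduced the two-stage clonal expansion model, in which the intermediate cells follow a birth and death process. \citet{LM} added stages before the clonal expansion, and \citet{L95} allowed clonal expansion at every one of an arbitrary number of stages. To describe genomic instability, \citet{LW} and \citet{LVL} replaced the single pathway by a network in which cells also acquire destabilizing mutations.

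Identifiability is well understood for the two-stage model, where only three combinations of the five constant parameters can be recovered \citep{H96,HY,HLM}. For the larger models two questions have remained open. First, \citet{BME} found the identifiable combinations for a single pathway with one clonal expansion and any number of earlier stages, and for up to four clonal expansion stages. They conjectured that the latter result extends to any number of stages. Second, \citet{LHL09,LHL10} showed that at least two parameters are redundant in the model of \citet{LW}, and at least $r+1$ in the model with $r$ types of instability. Numerical examples suggested to them that these bounds are sharp. General algorithms for identifiability \citep{LG,HOPY} examine one model at a time, so they do not answer either question. We know of no proof of either statement.

We answer both questions by studying the ordinary differential equation (ODE) that generates the hazard. Theorem~\ref{thm:chain} treats a single pathway of any length, and allows any of the division and death rates to vanish. Theorem~\ref{thm:graph} treats every acyclic network, and Theorem~\ref{thm:rank} gives the exact number of identifiable combinations. Theorem~\ref{thm:graph} goes beyond this count: it is a global statement, and the competing model may have a different network and arbitrary rates. Its proof also uncovers a discrete symmetry that a count of parameters cannot detect.

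There are two main difficulties. The first is that the ODE is observed along one prescribed trajectory. Conclusions that hold for generic initial conditions can fail on such a trajectory \citep{SAD}, and Example~\ref{ex:chain} shows that here they sometimes do. We give conditions under which the trajectory satisfies no polynomial relation. For a single pathway we then use the input--output equation, as \citet{BME} did, and analyze it by induction on the number of stages. The second difficulty is that for a network we have no usable formula for this equation. Realization theory relates minimal rational systems with the same output by a birational map \citep[see][]{NS}, but that does not compare their rates. We prove that the map between two of our models is linear. To exclude its poles we use the fact that algebraic solutions force rational exponents in the variational equation, an idea familiar from the study of integrability \citep{Y}.

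Section~\ref{sec:model} defines the models, and Section~\ref{sec:results} states the identifiability results. Section~\ref{sec:est} applies them to estimation. Section~\ref{sec:ex} gives the two examples, and Section~\ref{sec:conc} concludes. The proofs are in the Supplemental Materials at the end of the paper.

\section{Model Setup}\label{sec:model}

A \emph{mutation graph} is a finite directed acyclic graph with vertices $\{0\}\cup V\cup\{\infty\}$ and edge set $E$, in which every vertex lies on a path from $0$ to $\infty$. Vertex $0$ is the normal tissue, $V=\{1,\dots,k\}$ with $k\ge1$ is the set of premalignant types, and $\infty$ is the malignant type. We number $V$ so that $i\to j$ implies $i<j$. Children and descendants always mean elements of $V$, while a parent may be $0$. A type is \emph{terminal} if it has no child, and $r$ denotes the number of terminal types. A \emph{triangle} consists of three edges $p\to i$, $i\to j$ and $p\to j$ with $p\in\{0\}\cup V$ and $i,j\in V$.

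Each edge $i\to j$ has a rate $\mu_{ij}>0$. We put $\mu_{ij}=0$ for non-edges and write $m_i=\mu_{i\infty}$. The normal tissue produces cells of type $j$ as a Poisson process of rate $\mu_{0j}$. A cell of type $i\in V$ divides at rate $\alpha_i\ge0$, dies at rate $\beta_i\ge0$, and divides into one cell of type $i$ and one of type $j$ at rate $\mu_{ij}$. Cells act independently, and all rates are constant. The vector of the $2k+|E|$ rates is denoted by $\theta$.

Let $u_i(t)$ be the probability that the clone of one cell of type $i$ has produced a malignant cell by time $t$. Define
\[
M_i(u)=\sum_{j\in V}\mu_{ij}u_j,\qquad W_i(u)=m_i+M_i(u),\qquad g_i=\alpha_i-\beta_i-m_i,
\]
the first two also for $i=0$. The backward Kolmogorov equations are $u'=F(u)$ and $u(0)=0$, where
\begin{equation}\label{ode}
F_i(u)=(1-u_i)(\alpha_iu_i+W_i)-\beta_iu_i
=m_i+g_iu_i+M_i-u_i(\alpha_iu_i+M_i).
\end{equation}
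The times at which clones first become malignant form a Poisson process with rate
\begin{equation}\label{haz}
h(t)=W_0(u(t)).
\end{equation}
Thus $h$ is the hazard of the first malignancy, and $\int_0^th$ is the mean number of malignant clones. Since $h$ is analytic, its values on any interval of ages determine it.

One ambiguity is visible at once. For a terminal type $i$, the function $v_i=u_i/m_i$ satisfies $v_i'=1+g_iv_i-\alpha_im_iv_i^2$, and it enters the other equations only through $\mu_{pi}m_iv_i$. We therefore define the \emph{reduced parameter} $\eta$ as follows. For each terminal $i$, replace $\alpha_i,\beta_i,m_i$ and the incoming rates $\mu_{pi}$ by
\[
g_i,\qquad \alpha_im_i,\qquad \mu_{pi}m_i\quad(p\to i),
\]
and keep all other rates. Then $\eta$ has $2k+|E|-r$ components and determines $h$. Two models are \emph{equivalent} if their reduced parameters agree under an isomorphism of their graphs.

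The models of the introduction are special cases. A \emph{chain} has the graph $0\to1\to\cdots\to k\to\infty$, and we write $\mu_i$ for the rate of the edge leaving $i$. Its reduced parameter is
\begin{equation}\label{etachain}
\mu_0,\dots,\mu_{k-2},\quad (\alpha_i,\beta_i)_{i<k},\quad \mu_{k-1}\mu_k,\quad \alpha_k\mu_k,\quad \alpha_k-\beta_k-\mu_k .
\end{equation}
The model of \citet{LW} has vertices $(a,b)$ with $0\le a<K$ cancer-stage mutations and $0\le b\le L$ destabilizing mutations, where $(0,0)$ is the normal tissue. Each edge increases $a$ or $b$ by one, and $a=K$ means malignancy. It has one terminal type. The model of \citet{LVL} joins $r$ such grids along $b=0$ and has $r$ terminal types. None of these graphs has a triangle. In these papers $\mu_{0j}$ is the product of a number $X$ of stem cells and a rate per cell, so counting $X$ separately adds one redundant parameter.

\section{Identifiability Results}\label{sec:results}

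We use the following conditions.
\begin{itemize}
\item[(C1)] The functions $u_1,\dots,u_k$ satisfy no nontrivial polynomial relation with complex coefficients.
\item[(C2)] All $\alpha_i$ and $\beta_i$ are positive, and the $2k+|E|$ rates are algebraically independent over $\Q$.
\end{itemize}
Condition (C2) holds for Lebesgue almost every $\theta$. To state a criterion for (C1), let $u^*=\lim_{t\to\infty}u(t)$ and $W_i^*=W_i(u^*)$, and put
\[
\lambda_i=\{(\alpha_i-\beta_i-W_i^*)^2+4\alpha_iW_i^*\}^{1/2}.
\]

\begin{proposition}\label{prop}
Condition (C1) holds in each of the following cases.
\begin{enumerate}
\item[(a)] The numbers $\lambda_1,\dots,\lambda_k$ are linearly independent over $\Q$, and $\lambda_i<\lambda_j$ whenever $j$ is a child of $i$.
\item[(b)] The nonzero rates are algebraically independent over $\Q$.
\end{enumerate}
\end{proposition}

For small mutation rates $\lambda_i$ is close to $|\alpha_i-\beta_i|$, so the ordering in (a) covers growing clones in which each mutation increases the net growth rate. By (b), condition (C2) implies (C1). Moreover, (C1) holds almost everywhere in each submodel obtained by setting some of the $\alpha_i$ and $\beta_i$ to zero.

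\begin{theorem}[A single pathway]\label{thm:chain}
Suppose a chain satisfies (C1). Another chain, of any length and with any rates, has the same hazard if and only if it has the same length and the same reduced parameter \eqref{etachain}.
\end{theorem}

Hence \eqref{etachain} is a complete list of globally identifiable combinations for every number of clonal expansion stages. This settles the conjecture of \citet{BME}. We next turn to networks.

\begin{theorem}[A network of pathways]\label{thm:graph}
Suppose a model with $k$ premalignant types satisfies (C2). Consider all models with the same hazard that have at most $k$ premalignant types, with any mutation graph and any rates.
\begin{enumerate}
\item[(i)] These models have exactly $k$ premalignant types, and they form at most $(r+1)^k$ equivalence classes.
\item[(ii)] Any of these models whose graph has no triangle is equivalent to the given model.
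\end{enumerate}
\end{theorem}

The restriction to at most $k$ types is needed, because a type can always be split into two identical copies that share its incoming rates.

Following \citet{CM}, we measure the number of identifiable combinations by the rank of the derivative of the model with respect to its parameters.

\begin{theorem}[Number of identifiable combinations]\label{thm:rank}
Under (C2), the functions $t\mapsto\partial h(t)/\partial\theta_l$, $1\le l\le 2k+|E|$, span a space of dimension exactly $2k+|E|-r$.
\end{theorem}

Applying Theorems~\ref{thm:graph} and~\ref{thm:rank} to the grids of Section~\ref{sec:model}, and counting $X$, gives the following result.

\begin{corollary}
The bounds of \citet{LHL09} are sharp. For almost all parameter values, exactly two of the $4KL+3K-1$ parameters of the model of \citet{LW} are redundant, and exactly $r+1$ parameters are redundant in the model of \citet{LVL}. In both families the reduced parameter is globally identifiable, up to automorphisms of the graph.
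\end{corollary}

Although (C2) is an arithmetic condition, the conclusions hold on an open dense set. Indeed, the derivatives $h^{(l)}(0)$ are polynomials in $\theta$. By Hilbert's basis theorem, equality of the hazards on two given graphs is expressed by finitely many polynomial equations. By the Tarski--Seidenberg theorem, the set of $\theta$ at which the conclusion of Theorem~\ref{thm:chain} or~\ref{thm:graph} fails is then semialgebraic. It has measure zero, so it lies in an algebraic hypersurface. The same is true for Theorem~\ref{thm:rank}, where failure means that certain minors vanish.

\section{Maximum Pseudo-Likelihood Estimation}\label{sec:est}

We now estimate $\eta$ from $n$ independent copies $(N_a,Y_a)$ of a counting process $N$ and an at-risk indicator $Y$ on an age interval $[0,T]$. We use a Poisson working likelihood, which requires only the mean of $N$ to be specified correctly. This approach to recurrent events appears in \citet{LN}, and \citet{MTXZ} use it for mean functions defined by an ODE. Let $\hat\eta_n$ maximize
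\[
\ell_n(\eta)=\frac1n\sum_{a=1}^n\Big\{\int_0^T\log h_\eta(t)\,dN_a(t)-\int_0^TY_a(t)h_\eta(t)\,dt\Big\}
\]
over a compact set $\mathcal B$ of reduced parameters of models with positive rates on a fixed graph. We add two conditions.
\begin{itemize}
\item[(C3)] We have $E\{N(T)^2\}<\infty$ and $E\{dN(t)\}=\pi(t)h_{\eta_0}(t)\,dt$, where $\pi(t)=E\{Y(t)\}$ is positive on a set of positive measure.
\item[(C4)] The graph has no triangle, and $\eta_0$ comes from a model satisfying (C2). The set $\mathcal B$ contains $\eta_0$ in its interior and contains no other image of $\eta_0$ under an automorphism of the graph.
\end{itemize}
Condition (C3) covers the age at first malignancy under independent censoring. It also covers counts of multiple primary tumors when the rates $\mu_{0j}$ of each subject are multiplied by a frailty with mean one and finite variance.

\begin{theorem}[Asymptotic normality]\label{thm:est}
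Suppose (C3) and (C4) hold. Write $h$ and $\dot h$ for $h_\eta$ and its gradient in $\eta$ at $\eta_0$, and let
\[
A=\int_0^T\frac{\dot h\dot h^{\top}}{h}\,\pi\,dt,\qquad
B=\operatorname{Var}\Big\{\int_0^T\frac{\dot h}{h}\,(dN-Yh\,dt)\Big\}.
\]
Then $A$ is nonsingular, $\hat\eta_n\to\eta_0$ in probability, and
$\sqrt n(\hat\eta_n-\eta_0)\to_dN(0,A^{-1}BA^{-1})$.
\end{theorem}

Nonsingularity of the information matrix and uniqueness of the population maximizer are usually assumed in a result of this kind. Here they follow from Theorems~\ref{thm:graph} and~\ref{thm:rank}.

\section{Examples of Non-Identifiability}\label{sec:ex}

The first example shows that (C1) cannot be removed from Theorem~\ref{thm:chain}.

\begin{example}[Clonal expansion in either stage]\label{ex:chain}
Take a chain with $k=2$ and
\[
\mu_0=4,\quad\beta_1=\tfrac32,\quad\mu_1=1,\quad\beta_2=\tfrac34,\quad\mu_2=\tfrac14,
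\]
and let $\xi=e^{-t}$. If $(\alpha_1,\alpha_2)=(0,1)$, then $u_2'=\frac14-u_2^2$ and $u_2=(1-\xi)/\{2(1+\xi)\}$. If $(\alpha_1,\alpha_2)=(1,0)$, then $u_2'=\frac14-u_2$ and $u_2=(1-\xi)/4$. In both cases $u_1=(1-\xi)^2/\{4(1+\xi)\}$, because this function gives $\alpha_1u_1+u_2=(1-\xi)/\{2(1+\xi)\}$ and
\[
u_1'=\frac{\xi(1-\xi)(3+\xi)}{4(1+\xi)^2}=(1-u_1)\frac{1-\xi}{2(1+\xi)}-\frac32u_1 .
\]
The two models have the same hazard $(1-\xi)^2/(1+\xi)$, but they place the clonal expansion in different stages. Adding the same earlier stages to both gives an example for every $k\ge2$.
\end{example}

The second example shows that Theorem~\ref{thm:graph}(ii) fails, on an open set of parameters, for a graph with a triangle.

\begin{example}[A discrete symmetry]\label{ex:flip}
Take $V=\{1,2\}$ with edges $0\to1$, $0\to2$, $1\to2$, $1\to\infty$ and $2\to\infty$. Put
\[
c=\frac{\mu_{12}-\alpha_2}{\alpha_1},\qquad s=\frac{2\alpha_2-\mu_{12}}{\mu_{12}+c(g_2-g_1)} .
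\]
Substitution in \eqref{ode} and \eqref{haz} shows that $\tilde u_1=s(u_1+cu_2)$ and $\tilde u_2=u_2$ solve the model with
\begin{gather*}
\tilde\alpha_1=\alpha_1/s,\qquad \tilde g_1=g_1,\qquad \tilde m_1=s(m_1+cm_2),\qquad \tilde\mu_{12}=2\alpha_2-\mu_{12},\\
\tilde\mu_{01}=\mu_{01}/s,\qquad\tilde\mu_{02}=\mu_{02}-c\mu_{01},
\end{gather*}
and with the same rates for type $2$. The hazard is unchanged. When $\mu_{12}=\alpha_2$ this transformation is the identity. Hence all new rates are positive near any point with positive rates and $\mu_{12}=\alpha_2$. The ratio $\mu_{12}/\alpha_2$, which is a function of $\eta$, is replaced by $2-\mu_{12}/\alpha_2$. The two models are therefore inequivalent whenever $\mu_{12}\ne\alpha_2$.
\end{example}

\section{Conclusion}\label{sec:conc}

For generic constant rates, the familiar scaling of a terminal type is the only continuous ambiguity in multistage models of any size. For single pathways and for the standard models of genomic instability, it is the only ambiguity apart from relabeling. Networks with triangles can have further isolated solutions.

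Our results are generic, and we do not describe all exceptional parameter values. In particular, we do not know whether Theorem~\ref{thm:chain} has exceptions in which every rate is positive. The results are also structural. They do not bound the smallest eigenvalue of $A$, which may be very small at realistic mutation rates, so an identifiable rate can still be hard to estimate. Rates that change with age or exposure require a separate analysis.

\appendix
\section*{Supplemental Materials}

\section{Preliminaries and Proof of Proposition \ref{prop}}

By its definition, $u_i$ is nondecreasing, with $0<u_i(t)<1$ for $t>0$. Induction in \eqref{ode} shows that, as $t\to0$, $u_i(t)$ is asymptotic to a positive multiple of $t^{e_i}$, where $e_i$ is the length of a shortest path from $i$ to $\infty$. The limit $u^*\in(0,1]^k$ is a zero of $F$. Given the later coordinates, $u_i^*$ is the unique positive zero of $F_i$, which is concave in $u_i$ and positive at $0$. The equation $F_i(u^*)=0$ gives
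\begin{equation}\label{equil}
\lambda_i=\alpha_iu_i^*+W_i^*/u_i^*>0,\qquad \beta_i=(1-u_i^*)(\alpha_i+W_i^*/u_i^*).
\end{equation}
The matrix $J=DF(u^*)$ is upper triangular, with $J_{ii}=-\lambda_i$ and $J_{ij}=(1-u_i^*)\mu_{ij}$ for $i<j$.

\begin{proof}[Proof of Proposition~\ref{prop}]
(a) We use Poincar\'e's theorem \citep[Chapter 5]{Ar}: a holomorphic vector field whose eigenvalues at a zero are negative and linearly independent over $\Q$ is linear in suitable local holomorphic coordinates. Apply it to the subsystem formed by $i$ and its descendants. We obtain a holomorphic function $\xi_i$ of these variables that vanishes at $u^*$ and satisfies $\xi_i'=-\lambda_i\xi_i$ along solutions. Its differential at $u^*$ is a left eigenvector for $-\lambda_i$. Since the descendants have different eigenvalues, $\partial\xi_i/\partial u_i\ne0$ there. Thus $\xi=(\xi_1,\dots,\xi_k)$ is a system of local coordinates, and $u_i$ depends only on $\xi_i$ and the $\xi_j$ of descendants $j$. Along our trajectory, $\xi_i=c_ie^{-\lambda_it}$ for large $t$.

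We claim that $c_i\ne0$. Let $\delta_i=u_i^*-u_i\ge0$. The function $F_i$ is nondecreasing in the coordinates other than $u_i$. Replacing them by their limits gives $\delta_i'\ge-\lambda_i\delta_i+\alpha_i\delta_i^2$, so $\delta_i(t)\ge u_i^*e^{-\lambda_it}$. If $c_i=0$, the ordering of the $\lambda_j$ would instead give $\delta_i(t)=o(e^{-\lambda_it})$. This proves the claim.

Now expand a polynomial in $u$ as a convergent series $\sum_ap_a\xi^a$. Along the trajectory it equals $\sum_ap_ac^ae^{-(a\cdot\lambda)t}$. The exponents $a\cdot\lambda$ are distinct and tend to infinity. If the sum vanishes, then every $p_a$ is zero, and so is the polynomial.

(b) Multiplying all rates of a type $i$ by $s_i>0$ multiplies $F_i$ and $\lambda_i$ by $s_i$ and leaves $u^*$ unchanged. Hence some parameter with the same zero rates as $\theta$ satisfies (a). Fix a degree, and form the matrix of Taylor coefficients at $t=0$ of the monomials in $u$ of at most that degree. Its entries are polynomials over $\Q$ in the nonzero rates. At the parameter satisfying (a), some maximal minor is nonzero. That minor is then nonzero at $\theta$, so the monomials are linearly independent at $\theta$.
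\end{proof}

\section{Proof of Theorem \ref{thm:chain}}

Put $\nu_i=\mu_{i-1}>0$ and $a_i=\alpha_i/\nu_i\ge0$. The functions $w_i=\nu_iu_i$, with $w_{k+1}=\nu_{k+1}$, satisfy $w_1=h$ and
\begin{equation}\label{rec}
w_{i+1}=\frac{w_i'+\beta_iw_i}{\nu_i-w_i}-a_iw_i,\qquad 1\le i\le k .
\end{equation}
We first treat \eqref{rec} formally. Let $y,y',y'',\dots$ be independent indeterminates, set $w_1=y$, and define $w_2,\dots,w_{k+1}$ by \eqref{rec}. The \emph{order} of a rational function is that of the highest derivative of $y$ it contains. Define
\[
P_0=1,\qquad P_j=\prod_{i=1}^j(\nu_i-w_i),\qquad q_j(x)=\nu_j\nu_{j+1}+\gamma_jx-a_jx^2,
\]
where $\gamma_j=a_j\nu_j-\beta_j-\nu_{j+1}$. By \eqref{rec},
\begin{equation}\label{Pj}
P_{j+1}=P_{j-1}\{q_j(w_j)-w_j'\}.
\end{equation}
Induction shows that
\begin{equation}\label{lead}
w_j-y^{(j-1)}/P_{j-1}\quad\text{and}\quad P_j+y^{(j-1)}\quad\text{have order less than }j-1 .
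\end{equation}
In particular, each $w_j$ and its derivatives are again independent indeterminates.

\begin{lemma}\label{lem:io}
Among parameters with $\nu_i>0$ and $a_i,\beta_i\ge0$, the rational function $P_{k+1}$ determines $(\nu_i,a_i,\beta_i)_{i<k}$ and $q_k$.
\end{lemma}

\begin{proof}
For $k=1$ we have $P_2=q_1(y)-y'$, and there is nothing more to prove. Let $k\ge2$ and suppose $\tilde P_{k+1}=P_{k+1}$ for a second set of parameters. We write $\Delta$ for the second value of a quantity minus the first.

By \eqref{Pj} and \eqref{lead}, $P_{k+1}+y^{(k)}$ is a quadratic polynomial in $y^{(k-1)}$ with leading coefficient $-(1+a_k)/P_{k-1}$. The coefficient of $y^{(k-2)}$ in $P_{k-1}$ is $-1$. Therefore
\[
\tilde a_k=a_k,\qquad \tilde P_{k-1}=P_{k-1}=:P .
\]
It follows from \eqref{lead} that $d=\tilde w_k-w_k$ has order at most $k-2$, and from \eqref{Pj} that
\begin{equation}\label{d1}
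d'=\Delta(\nu_k\nu_{k+1})+(\Delta\gamma_k-2a_kd)\,w_k+\tilde\gamma_kd-a_kd^2 .
\end{equation}
Compare the coefficients of $y^{(k-1)}$, and use $P$ as a variable in place of $y^{(k-2)}$. This gives
\begin{equation}\label{d2}
P\,\frac{\partial d}{\partial P}=2a_kd-\Delta\gamma_k .
\end{equation}

\emph{The case $k=2$.} Here $P=\nu_1-y$, so $\tilde\nu_1=\nu_1$ and $d=\Delta\beta_1\,y/P-\Delta a_1\,y$. The coefficients of $P^{-1}$ and $P$ in \eqref{d2} give
\[
(1+2a_2)\Delta\beta_1=0,\qquad(1-2a_2)\Delta a_1=0 .
\]
Hence $\Delta\beta_1=0$. Suppose $\Delta a_1\ne0$, so that $a_2=1/2$. Regard $y$ and $w_2$ as independent variables in \eqref{d1}, with $y'=(\nu_1-y)(a_1y+w_2)-\beta_1y$. The coefficient of $y^2$ gives $a_1\Delta a_1=-(\Delta a_1)^2/2$, that is, $\tilde a_1=-a_1$. Both are nonnegative, so both vanish, a contradiction. Thus $d=0$, and \eqref{d1} gives $\tilde q_2=q_2$.

\emph{The case $k=3$.} Here $P=q_1(y)-y'$, so $\tilde q_1=q_1$. Substituting $\nu_2-w_2=P/(\nu_1-y)$ in \eqref{rec} yields
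\[
w_3=-\frac{P'}{P}+\frac{\beta_2\nu_2(\nu_1-y)}{P}-\Big\{\frac{q_1(y)}{\nu_1-y}+\beta_2+a_2\nu_2\Big\}+\frac{1+a_2}{\nu_1-y}\,P .
\]
Thus $d=d_{-1}(y)/P+d_0(y)+d_1(y)P$, and \eqref{d2} gives $(1-2a_3)d_1=0$ and $2a_3d_0=\Delta\gamma_3$. If $a_3=0$, then $d_1=0$, and comparing poles gives $\tilde\nu_1=\nu_1$. If $a_3>0$, then $d_0$ is constant. In that case $\tilde\nu_1\ne\nu_1$ would force $q_1(\nu_1)=q_1(\tilde\nu_1)=0$, which is impossible because $q_1$ is concave and $q_1(0)>0$. So $\tilde\nu_1=\nu_1$ in both cases. Together with $q_1$, this determines $a_1$, $\nu_2$ and $\beta_1$, and hence $w_2$. We now apply the case $k=2$ to $P_4/P_1$, with $w_2$ as the indeterminate.

\emph{The case $k\ge4$.} The induction hypothesis for $k-2$, applied to $P_{k-1}$, determines $(\nu_i,a_i,\beta_i)_{i<k-2}$. These determine $w_{k-2}$ and $P_{k-3}$. Apply the case $k=3$ to $P_{k+1}/P_{k-3}$, with $w_{k-2}$ as the indeterminate.
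\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Equal reduced parameters give equal hazards. Conversely, suppose that two chains have the same hazard $h$. Since $h$ vanishes to order exactly $k$ at $0$, they have the same length. By \eqref{ode} and \eqref{rec}, the functions $h,h',\dots,h^{(k-1)}$ generate the same field as $u_1,\dots,u_k$. They are therefore algebraically independent by (C1). Both $P_{k+1}$ and $\tilde P_{k+1}$ vanish when $h$ is substituted for $y$. Their difference has order at most $k-1$ by \eqref{lead}, so it is identically zero. Lemma~\ref{lem:io} now determines $(\mu_{i-1},\alpha_i,\beta_i)_{i<k}$ and the coefficients $\mu_{k-1}\mu_k$, $\alpha_k-\beta_k-\mu_k$ and $\alpha_k/\mu_{k-1}$ of $q_k$. These are equivalent to \eqref{etachain}.
\end{proof}

\section{Proof of Theorem \ref{thm:graph}}

Throughout this section the first model satisfies (C2), and hence (C1). Tildes refer to a second model with the same hazard and $\tilde k\le k$ types. Let $\mathcal D=\sum_iF_i\,\partial/\partial u_i$ and $\Psi=(W_0,\mathcal DW_0,\dots,\mathcal D^{k-1}W_0)$. Then $\Psi(u(t))=(h,h',\dots,h^{(k-1)})(t)$.

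\begin{lemma}\label{lem:eq}
(a) The Jacobian of $\Psi$ at $u^*$ is nonsingular. (b) The only $x\in\C^k$ with $F(x)=0$ and $W_0(x)=W_0(u^*)$ is $u^*$.
\end{lemma}

\begin{proof}
(a) By \eqref{equil}, the rates are rational functions over $\Q$ of the $2k+|E|$ numbers $u_i^*$, $\lambda_i$ and $\mu_{ij}$. These numbers are therefore algebraically independent. In particular, the $\lambda_i$ are distinct and $u_i^*\ne1$.

With $b=(\mu_{0i})_{i\in V}$, the rows of the Jacobian are $b^\top J^l$ for $0\le l<k$. By the Vandermonde determinant, it suffices to show that $b^\top e\ne0$ for each eigenvector $e$ of $J$. For the eigenvalue $-\lambda_j$, normalize $e_j=1$. Back substitution gives
\[
b^\top e=\sum_{0\to i_1\to\cdots\to i_s=j}\mu_{0i_1}\prod_{l<s}\frac{(1-u^*_{i_l})\,\mu_{i_li_{l+1}}}{\lambda_{i_l}-\lambda_j}.
\]
There is at least one path, and different paths give different monomials in the edge rates. Hence the sum is nonzero.

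(b) Since every $\alpha_i$ is nonzero, $x_j$ and $u_j^*$ are algebraic over the field generated by the rates of $j$ and its descendants. Suppose $W_p(x)=W_p(u^*)$ for some $p\in\{0\}\cup V$, that is, $\sum_j\mu_{pj}(x_j-u_j^*)=0$. The rates $\mu_{pj}$ of the children are algebraically independent over the field generated by the differences $x_j-u_j^*$. Hence $x_j=u_j^*$ for every child $j$ of $p$. As $F_j(x)=F_j(u^*)=0$ and $u_j^*\ne1$, it follows that $W_j(x)=W_j(u^*)$. Induction along paths from $0$ gives $x=u^*$.
\end{proof}

\begin{lemma}\label{lem:lin}
We have $\tilde k=k$, and $u=\Gamma\tilde u$ for an invertible constant matrix $\Gamma$.
\end{lemma}

\begin{proof}
Let $R=\C[\tilde u_1,\dots,\tilde u_{\tilde k}]$, a ring of analytic functions of $t$, and let $\mathcal K$ be its field of fractions. By Lemma~\ref{lem:eq}(a) and (C1), the functions $h,\dots,h^{(k-1)}$ are algebraically independent, and each $u_i$ is algebraic over the field they generate. These functions belong to $R$. Hence $\tilde k=k$, $R$ is a polynomial ring in $\tilde u$, and $\mathcal K(u)$ is a finite extension of $\mathcal K$.

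We may thus regard $u$ as a multivalued algebraic function of $\tilde u\in\C^k$. The derivation $\tilde{\mathcal D}$ of the second model extends uniquely to algebraic extensions of $\mathcal K$. So every branch of $u$ satisfies
\[
\tilde{\mathcal D}u=F(u),\qquad W_0(u)=\tilde W_0(\tilde u).
\]
By (C1), the Jacobian determinant of each branch is not identically zero.

\emph{Step 1: each $u_i$ is a root of a monic polynomial over $R$.} It suffices to show that the coefficients of the minimal polynomial of $u_i$ have no pole along any irreducible hypersurface $Z\subset\C^k$. Near a general point of $Z$, choose holomorphic coordinates $(\tau,z)$ with $Z=\{\tau=0\}$. Each branch of $u$ is then a convergent series in a fractional power of $\tau$, with finitely many negative exponents and with coefficients holomorphic in $z$. Let $\ord$ denote the least exponent that occurs. The coefficients of the minimal polynomial are symmetric functions of the branches, so it suffices to prove that $\ord u_i\ge0$ for every branch and every $i$. Suppose this fails for some branch.

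Assume first that $\tilde{\mathcal D}$ is tangent to $Z$. Then $\ord\tilde{\mathcal D}u_i\ge\ord u_i$. For the largest $i$ with $\ord u_i<0$, the term $-\alpha_iu_i^2$ gives $\ord F_i(u)=2\ord u_i<\ord u_i$. This is a contradiction.

Otherwise $\tilde{\mathcal D}$ is transversal to $Z$ at a general point, and we can choose the coordinates so that $\tilde{\mathcal D}=\partial_\tau$. Let $-\kappa=\min_i\ord u_i<0$, and take the largest $i$ that attains the minimum. Then $\ord\partial_\tau u_i=-\kappa-1$ and $\ord F_i(u)=-2\kappa$, so $\kappa=1$.

Let $\rho_i$ be the coefficient of $\tau^{-1}$ in $u_i$, and put $\sigma_i=\sum_{j\in V}\mu_{ij}\rho_j$. Fix $z$ such that $\rho\ne0$ and the Jacobian determinant is not identically zero in $\tau$. The coefficient of $\tau^{-2}$ in $\partial_\tau u_i=F_i(u)$ gives
\begin{equation}\label{res}
\alpha_i\rho_i\in\{0,\,1-\sigma_i\}\qquad\text{for every }i .
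\end{equation}
The columns of $\partial u/\partial(\tau,z)$ form a fundamental system of solutions of $\partial_\tau\zeta=DF(u)\zeta$. Hence every solution of this equation is a series in a fractional power of $\tau$. Because $DF$ is triangular, there is for each $i$ a solution with $\zeta_i\ne0$ and $\zeta_j=0$ for $j>i$. It satisfies
\[
\partial_\tau\zeta_i/\zeta_i=g_i-2\alpha_iu_i-M_i(u).
\]
The coefficient of $\tau^{-1}$ shows that $2\alpha_i\rho_i+\sigma_i=-\ord\zeta_i$ is rational. By \eqref{res} this number is $\sigma_i$ or $2-\sigma_i$. Thus $\sigma_i$ and $\alpha_i\rho_i$ are rational for every $i$. Now
\[
\sigma_i=\sum_{j\in V}\frac{\mu_{ij}}{\alpha_j}\,(\alpha_j\rho_j),
\]
and by (C2) the number $1$ and the ratios $\mu_{ij}/\alpha_j$, for the children $j$ of $i$, are linearly independent over $\Q$. Therefore $\rho_j=0$ whenever $j$ has a parent in $V$, and every $\sigma_i$ is zero. If $\rho_i\ne0$, then $\rho_i=1/\alpha_i>0$ by \eqref{res}, and the only parent of $i$ is $0$. It follows that $\sum_i\mu_{0i}\rho_i>0$. But this sum is the coefficient of $\tau^{-1}$ in $W_0(u)=\tilde W_0(\tilde u)$, which is holomorphic. This contradiction completes Step 1.

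\emph{Step 2: each $u_i$ belongs to $R$.} Choose $t_0>0$ away from the poles and branch points of the conjugates of $u$ over $\mathcal K$, viewed as functions of $t$. Each conjugate is then an analytic germ $x(t)$ at $t_0$, with $x'=F(x)$ and $W_0(x)=h$. By Step 1, each $x_i(t)$ is a root of a monic polynomial whose coefficients are polynomials in $\tilde u(t)$. These coefficients are bounded and converge as $t\to\infty$.

Consequently $x$ stays bounded, and it extends to all $t\ge t_0$ with the same properties. It converges, because it is continuous and approaches a finite set. Its limit is a zero of $F$ at which $W_0$ equals $W_0(u^*)$, so the limit is $u^*$ by Lemma~\ref{lem:eq}(b). Since $\Psi(x(t))=\Psi(u(t))$, and $\Psi$ is injective near $u^*$ by Lemma~\ref{lem:eq}(a), we have $x=u$ for large $t$. By analyticity, $x=u$ for all $t\ge t_0$. Thus $u$ has no other conjugate, and $u_i\in\mathcal K$. By Step 1, $u_i\in R$.

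\emph{Step 3: the polynomials are linear.} Let $D$ be the largest degree of the $u_i$ as polynomials in $\tilde u$, and take the largest $i$ that attains it. Then $F_i(u)$ has degree $2D$, while $\tilde{\mathcal D}u_i$ has degree at most $D+1$. Hence $D=1$. There is no constant term because $u(0)=\tilde u(0)=0$, and $\Gamma$ is invertible by (C1).
\end{proof}

By (C1) we may now treat $u_1,\dots,u_k$ as indeterminates, and the $\tilde u_p$ as linear forms in them. Since the hazards agree, $\tilde M_0=M_0$ as linear forms, and $\tilde m_0=m_0$.

\begin{lemma}\label{lem:class}
The types of the second model can be relabeled by $V$, and listed in some order, so that $\tilde u_i=s_ix_i$ with $s_i>0$ and $\tilde\alpha_i=\alpha_i/s_i$, where each $i$ is of one of two kinds.
\begin{itemize}
\item \emph{Plain:} $x_i=u_i$ and $\tilde M_i=M_i$. Here $s_i=1$ unless $i$ is terminal.
\item \emph{Flipped:} $x_i=u_i+c_iu_j$, where $j=j(i)$ is a terminal type listed before $i$, and $i$ has no child other than possibly $j$. Here
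\[
c_i=\frac{\mu_{ij}-\alpha_j}{\alpha_i}\ne0,\qquad\tilde M_i=(2\alpha_j-\mu_{ij})u_j\ne0,\qquad
s_i\{\mu_{ij}+c_i(g_j-g_i)\}=2\alpha_j-\mu_{ij}.
\]
\end{itemize}
The words terminal and child refer to the first graph.
\end{lemma}

\begin{proof}
Write $\tilde u_p=\sum_ib_iu_i$ with $S=\{i:b_i\ne0\}$, and let $\Lambda=\tilde\alpha_p\tilde u_p+\tilde M_p=\sum_id_iu_i$. Computing the quadratic part of $\tilde u_p'$ in both models gives
\[
\sum_ib_iu_i(\alpha_iu_i+M_i)=\tilde u_p\Lambda .
\]
For distinct $i,j\in S$ and for $l\in V\setminus S$, comparison of coefficients yields
\begin{equation}\label{coef}
d_i=\alpha_i,\qquad d_l=\mu_{il},\qquad b_i(\mu_{ij}-\alpha_j)=b_j(\alpha_i-\mu_{ji}).
\end{equation}
If $S$ contained three elements $i,j,l$, multiplying the last relation around the cycle would give
\[
(\mu_{ij}-\alpha_j)(\mu_{jl}-\alpha_l)(\mu_{li}-\alpha_i)=(\alpha_i-\mu_{ji})(\alpha_j-\mu_{lj})(\alpha_l-\mu_{il}).
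\]
This is a nontrivial polynomial relation among the rates, as setting all $\mu$ to zero shows. It contradicts (C2), so $|S|\le2$. If $S=\{i,j\}$, then $\mu_{il}=\mu_{jl}$ for $l\in V\setminus S$, and by (C2) both are zero. In this case no element of $S$ has a child outside $S$, and $\Lambda=\alpha_iu_i+\alpha_ju_j$.

List the types of the second model so that its children precede its parents. We show by induction that the forms listed so far span $\{u_l:l\in I\}$ for a set $I\subset V$ that contains the children of each of its elements. Let $\tilde u_p$ be the next form. Modulo that span, $\tilde u_p$ is nonzero and $\Lambda$ equals $\tilde\alpha_p\tilde u_p$.

Suppose $S$ had two elements $i<j$ outside $I$. Then $b_j/b_i=\alpha_j/\alpha_i$, and \eqref{coef} would give $\mu_{ij}=2\alpha_j$, contrary to (C2). So exactly one element $i$ of $S$ lies outside $I$. We label $p$ by $i$ and put $s_i=b_i$. Then $\tilde\alpha_is_i=\alpha_i$, so $s_i>0$.

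If $S=\{i\}$, then $\tilde M_i=M_i$ by \eqref{coef}, and hence the children of $i$ lie in $I$. If $S=\{i,j\}$ with $j\in I$, then $\mu_{ji}=0$, so $j$ is terminal and $i$ has no child other than $j$. Now \eqref{coef} gives $b_j/b_i=c_i$ and $\tilde M_i=\Lambda-\alpha_ix_i=(2\alpha_j-\mu_{ij})u_j$. In both cases the induction continues with $I\cup\{i\}$.

Finally, the linear part of $\tilde u_i'$ is $\tilde g_i\tilde u_i+\tilde M_i$. In the first model it is $s_i(g_iu_i+M_i)$ for a plain type, and $s_i\{g_iu_i+(\mu_{ij}+c_ig_j)u_j\}$ for a flipped type. Comparing these gives $\tilde g_i=g_i$ and the stated equations for $s_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
(i) Each type is either plain or flipped with one of the $r$ terminal types, so there are at most $(r+1)^k$ patterns. By Lemma~\ref{lem:class}, a pattern determines every $\tilde u_i$, except for the factors $s_i$ of the plain terminal types. Such a type is also terminal in the second model, and $\tilde m_i=s_im_i$, so $\tilde u_i/\tilde m_i$ does not depend on $s_i$. The pattern therefore determines the equations of the second model in the variables used to define its reduced parameter. Hence it determines the equivalence class.

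(ii) If all types are plain, the same observation shows that the two models are equivalent. Otherwise let $i$ be the last flipped type in the list, put $j=j(i)$, and let $p$ be a parent of $i$ in the first graph. The vertex $p$ is not flipped, since otherwise $j(p)=i$ and $p$ would be listed after $i$. Therefore $\tilde M_p=\sum_l\mu_{pl}u_l$.

Express each $u_l$ in the basis $(x_l)_{l\in V}$. The coefficients are polynomials in the $c_l$, so they involve none of the rates $\mu_{pl}$. In $u_i$, the coefficients of $x_i$ and $x_j$ are $1$ and $-c_i\ne0$. By (C2), both $x_i$ and $x_j$ then have nonzero coefficients in $\tilde M_p$. Also, $x_j$ has a nonzero coefficient in $\tilde M_i=(2\alpha_j-\mu_{ij})u_j$. Thus the second graph contains the triangle $p\to i$, $i\to j$, $p\to j$.
\end{proof}

\section{Proofs of Theorems \ref{thm:rank} and \ref{thm:est}}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
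The derivatives $H_l=h^{(l)}(0)$ are polynomials over $\Q$ in the rates. By analyticity in $t$, the dimension in the theorem is the rank $\varrho$ of the gradients of the $H_l$ at $\theta$. Since $h$ depends only on $\eta$, we have $\varrho\le2k+|E|-r$.

By (C2), a minor that vanishes at $\theta$ vanishes identically, so the rank is constant near $\theta$. Choose $\varrho$ of the $H_l$ with independent gradients. Near $\theta$, their common level set is a connected manifold of dimension $2k+|E|-\varrho$. Every $H_l$, and hence $h$, is constant on it. By Theorem~\ref{thm:graph}(i), this manifold lies in finitely many level sets of $\eta$, each of dimension $r$. Thus $2k+|E|-\varrho\le r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
The reduced parameters of models with positive rates form an open set. On it we can write $h_\eta(t)=t^{e}\psi(t,\eta)$, where $e+1$ is the length of a shortest path from $0$ to $\infty$, and $\psi$ is smooth and positive for $0\le t\le T$. Replacing $\log h_\eta$ by $\log\psi$ changes $\ell_n$ by a term free of $\eta$. After this change, each summand and its first three derivatives are bounded on $\mathcal B$ by a constant times $1+N(T)$. The uniform law of large numbers therefore applies to $\ell_n$ and to its Hessian.

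The limit $\ell$ of $\ell_n$ satisfies
\[
\ell(\eta_0)-\ell(\eta)=\int_0^T\Big\{h_\eta-h_{\eta_0}-h_{\eta_0}\log\frac{h_\eta}{h_{\eta_0}}\Big\}\pi\,dt\ge0 .
\]
Equality forces $h_\eta=h_{\eta_0}$ on a set of positive measure, and hence everywhere. By Theorem~\ref{thm:graph}(ii) and (C4), this gives $\eta=\eta_0$. Since $\mathcal B$ is compact, $\hat\eta_n$ is consistent.

The Hessian of $\ell$ at $\eta_0$ is $-A$. By Theorem~\ref{thm:rank} and the chain rule, the $2k+|E|-r$ components of $\dot h$ are linearly independent analytic functions, so $A$ is nonsingular. By (C3), the score of one subject has mean zero and finite variance $B$. A Taylor expansion of the score equation gives
\[
\sqrt n(\hat\eta_n-\eta_0)=A^{-1}\sqrt n\,\nabla\ell_n(\eta_0)+o_p(1),
\]
and the central limit theorem completes the proof.
\end{proof}

\end{document}
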